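\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bl}{\beta_{\mathrm l}}
\newcommand{\br}{\beta_{\mathrm r}}

\title{Drawing Trees with the Fewest Segments\\ on the Smallest Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree with $\vartheta$ vertices of odd degree has a crossing-free drawing that consists of $\vartheta/2$ line segments, and no drawing has fewer. H\"ultenschmidt, Kindermann, Meulemans and Schulz obtained such drawings on a quasi-polynomial grid and asked whether a polynomial grid suffices. We show that every tree with $n$ vertices has a grid drawing with $\vartheta/2$ segments whose width and height add up to at most $n-1$. The drawing fits on an $n\times\lceil n/2\rceil$ grid and can be found in linear time. The bound $n-1$ is best possible for every~$n$, and for $n\ge5$ the resulting area bound $\lfloor (n-1)^2/4\rfloor$ is best possible up to an additive~$1$. We also show that a polynomial grid suffices if, in addition, the embedding is prescribed or the number of slopes has to be minimum.
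\end{abstract}

\section{Introduction}

When consecutive edges of a drawing are collinear, the reader sees one line segment instead of several edges. The number of maximal such \emph{segments} is a measure of the \emph{visual complexity} of the drawing~\cite{desw,schulz}. A more traditional measure is the size of the integer grid that holds the vertices. The two measures compete: every alignment of two edges removes some of the freedom that is needed to keep the coordinates small.

We determine the worst-case cost, in terms of grid size, of drawing a tree with the fewest segments. Throughout, $n$ is the number of vertices, $e=n-1$ the number of edges, $\vartheta$ the number of odd-degree vertices, and $\Delta$ the maximum degree.

\begin{table}[t]
\centering
\caption{Grid drawings of trees with few segments. The value $\vartheta/2\le n/2$ is optimal for every tree.}
\label{tab:results}
\medskip
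\begin{tabular}{llll}
\toprule
\textbf{Segments} & \textbf{Grid} & \textbf{Further property} & \textbf{Ref.}\\
\midrule
$\lceil 3e/4\rceil$ & $O(n^2)\times O(n^{\log_2 3})$ & & \cite{hkms}\\
$3n/4-1$ & $n\times n$ & & \cite{kmss}\\
$\vartheta/2$ & quasi-polynomial & & \cite{hkms}\\
\midrule
$\vartheta/2$ & $n\times\lceil n/2\rceil$ & width $+$ height $\le e$ (tight) & Thms.~\ref{thm:main},~\ref{thm:lower}\\
$\vartheta/2$ & $O(n^2)\times O(n^2)$ & prescribed embedding & Thm.~\ref{thm:ordered}\\
$\vartheta/2$ & $O(n^3)\times O(n^3)$ & $\lceil\Delta/2\rceil$ slopes & Thm.~\ref{thm:slopes}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Dujmovi\'c et al.~\cite{desw} proved that every tree can be drawn with $\vartheta/2$ segments and $\lceil\Delta/2\rceil$ slopes, and that both numbers are optimal. Their drawings may have exponential area. Schulz~\cite{schulz} drew trees with about $3n/4$ circular arcs on a polynomial grid, and H\"ultenschmidt et al.~\cite{hkms} matched this count with segments. They also reached $\vartheta/2$ segments on a quasi-polynomial grid, and they left open whether a polynomial grid is enough. Kindermann et al.~\cite{kmss} later reduced the grid for $3n/4-1$ segments to $n\times n$. To our knowledge, no count better than $3n/4-O(1)$ was known for a polynomial grid. For bounds on other classes of planar graphs, see~\cite{goessmann,hkms,kmss}.

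Similar questions have been studied for other constraints on the edge directions. Duncan et al.~\cite{duncan} showed that trees have straight-line drawings with perfect angular resolution in polynomial area, but that a prescribed embedding can force exponential area. Bekos et al.~\cite{bekos} considered polyline drawings of planar graphs with few slopes on a polynomial grid.

\paragraph{Contributions.}
Our results are listed in Table~\ref{tab:results}. In Section~\ref{sec:trees}, we answer the question of H\"ultenschmidt et al.: every tree has a drawing with $\vartheta/2$ segments whose width $w$ and height $h$ satisfy $w+h\le e$. This improves the result of Kindermann et al.\ in both the number of segments and the grid size. In Section~\ref{sec:lower}, we show that the bound is tight. Sections~\ref{sec:ordered} and~\ref{sec:slopes} give polynomial bounds, which we do not claim to be tight, for a prescribed embedding and for drawings with $\lceil\Delta/2\rceil$ slopes.

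We build on several earlier ideas. As in~\cite{hkms,schulz}, one child of a vertex continues the incoming edge and the other children are arranged in opposite pairs. Kindermann et al.~\cite{kmss} sort the pendant paths at a vertex by length and give the $i$-th pair the slope $1/i$; we use a similar rule for arbitrary subtrees. Affine images of recursively drawn subtrees were used by Chan~\cite{chan} to obtain tree drawings of small area. What is new is an arrangement of sheared subtrees around a vertex in which the sum of width and height is subadditive. Thus the recursion does not lose even a constant factor per level.

\paragraph{Preliminaries.}
All drawings are crossing-free straight-line drawings with vertices in $\mathbb Z^2$. The \emph{width} $w$ and the \emph{height} $h$ are the side lengths of the bounding box, and the \emph{area} is $wh$. Such a drawing fits on a grid of $(w+1)\times(h+1)$ points.

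Two edges are \emph{aligned} at a common vertex if they leave it in opposite directions. The number of segments that end at a vertex $v$ is the number of unaligned edges at~$v$, which has the parity of $\deg(v)$. Hence every drawing has at least $\vartheta/2$ segments, with equality if and only if every vertex has at most one unaligned edge. In this case we call the drawing \emph{segment-optimal}.

We assume $n\ge2$ and root the tree at a leaf. The \emph{branch} of a non-root vertex $v$ consists of the subtree rooted at $v$, called the \emph{body}, and the edge from $v$ to its parent, called the \emph{stem}. The parent is the \emph{anchor} of the branch, and the \emph{size} of the branch is its number of edges. The size of the branch of $v$ is thus one more than the total size of the branches of the children of~$v$. The whole tree is a branch of size~$e$.

\section{Trees with the fewest segments on the grid}\label{sec:trees}

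We draw the branches bottom-up. At each vertex, one child branch continues the stem along the $x$-axis. The others form two \emph{fans}, one above and one below this axis.

\paragraph{Boxes.}
Let $\ell\ge1$ and $a,b\ge0$ be integers. An \emph{$(\ell,a,b)$-drawing} of a branch is a segment-optimal drawing with the anchor at the origin, the stem along the positive $x$-axis, and the body inside the box $[1,\ell]\times[-b,a]$.

Let $d,u\in\mathbb Z^2$ be linearly independent and let $t\ge0$ be an integer. To \emph{place} the drawing with \emph{direction}~$d$, \emph{side vector}~$u$ and \emph{offset}~$t$, we leave the anchor at the origin and map every other vertex by
\[
(\xi,\eta)\mapsto(t+\xi)\,d+\eta\,u .
\]
This lengthens the stem and then applies an invertible integer linear map. The result is therefore again a segment-optimal drawing. Its stem has direction $d$, and its body lies in
\begin{equation}\label{eq:body}
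\{\sigma d+\eta u \;:\; t<\sigma\le t+\ell,\ -b\le\eta\le a\}.
\end{equation}

\paragraph{Invariant.}
We call an $(\ell,a,b)$-drawing of a branch of size $m$ \emph{compact} if
\[
\ell+a+b=m\qquad\text{and}\qquad b\le a\le\ell .
\]
Its \emph{reach} is $\lambda=\ell+a$. Note that
\begin{equation}\label{eq:reach}
m=\lambda+b\qquad\text{and}\qquad b\le a\le\lambda/2 .
\end{equation}
We will construct a compact drawing of every branch.

\paragraph{Drawing a fan.}
Let $T_1,T_2,\dots$ be finitely many branches with a common anchor. Suppose that $T_j$ has a compact $(\ell_j,a_j,b_j)$-drawing of reach $\lambda_j$, and that $\lambda_1\ge\lambda_2\ge\cdots$. For indices beyond the last branch, we set all of these parameters to~$0$. Let
\[
g=\lambda_4+\lambda_6\qquad\text{and}\qquad\beta=\max\{b_2,b_3\}.
\]
The \emph{fan} of $T_1,T_2,\dots$ is obtained by placing the branches as follows; see Fig.~\ref{fig:fan}.
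\begin{center}
\begin{tabular}{llll}
\toprule
Branch & Direction & Side vector & Offset $t_j$\\
\midrule
$j=1$ & $(0,1)$ & $(1,0)$ & $g+\beta+\min\{a_1,\lambda_2\}$\\
$j=2,3$ & $((-1)^j,\,1)$ & $(0,-1)$ & $g+a_j$\\
$j\ge4$ & $((-1)^j\lfloor j/2\rfloor,\,1)$ & $((-1)^{j+1},\,0)$ & $a_j+a_{j+2}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.3]
\draw[gray] (-15,0)--(15,0);
\draw[dashed] (-15,8)--(15,8) node[right] {$y=g$};
\filldraw[fill=gray!25] (-1,11) rectangle (1,13);
\draw[thick] (0,0)--(0,11);
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\filldraw[fill=gray!25] (10,9)--(12,11)--(12,13)--(10,11)--cycle;
\filldraw[fill=gray!25] (5,3)--(7,3)--(11,5)--(9,5)--cycle;
\filldraw[fill=gray!25] (5,2)--(7,2)--(13,4)--(11,4)--cycle;
\draw[thick] (0,0)--(10,10) (0,0)--(6,3) (0,0)--(6,2);
\end{scope}}
\fill (0,0) circle (0.25);
\node at (2.2,12) {$T_1$};
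\node at (13.2,11.5) {$T_2$}; \node at (-13.2,11.5) {$T_3$};
\node at (10.5,6) {$T_4$}; \node at (-10.5,6) {$T_5$};
\node at (12.5,2.5) {$T_6$}; \node at (-12.5,2.5) {$T_7$};
\end{tikzpicture}
\caption{The fan of seven branches with $(\ell_j,a_j,b_j)=(3,1,1)$. The images of the boxes are shaded.}
\label{fig:fan}
\end{figure}

Let $(x,y)$ be a point of the body of $T_j$ in the fan, and write $z=(-1)^jx$ and $s=\lfloor j/2\rfloor$. Then \eqref{eq:body} gives
\begin{align}
j=1:&& -b_1\le x&\le a_1, & t_1<y&\le t_1+\ell_1; \label{eq:one}\\
j=2,3:&& 0<z&\le g+\lambda_j, & g<y&\le z+b_j; \label{eq:two}\\
j\ge4:&& sy-a_j\le z&\le sy+b_j, & a_j+a_{j+2}<y&\le\lambda_j+a_{j+2}. \label{eq:four}
\end{align}

\begin{lemma}\label{lem:planar}
The fan is crossing-free, and all its points except the origin lie strictly above the $x$-axis.
\end{lemma}
\begin{proof}
The second statement follows from \eqref{eq:one}--\eqref{eq:four}. The stems have distinct directions, so it remains to show that no body meets another branch.

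Let $j\ge4$. By \eqref{eq:four} and $b_j\le a_j$, the points of the body of $T_j$ satisfy
\begin{equation}\label{eq:wedge}
(s-1)y<sy-a_j\le z\le sy+b_j<(s+1)y-a_{j+2}.
\end{equation}
So this body lies in the open wedge $(s-1)y<z<(s+1)y$, which meets no other stem. Two of these wedges intersect only if their indices differ by~$2$. The bodies of $T_j$ and $T_{j+2}$ are disjoint by \eqref{eq:wedge}, since the latter satisfies $z\ge(s+1)y-a_{j+2}$. Moreover, $T_j$ lies in the halfplane $y\le g$ because $\lambda_j+a_{j+2}\le\lambda_4+\lambda_6$, whereas the bodies of $T_1,T_2,T_3$ lie in $y>g$. Hence $T_j$ meets the other branches only at the origin.

Apart from the origin, $T_2$ and $T_3$ lie strictly on opposite sides of the $y$-axis, which contains the stem of~$T_1$. Finally, all points of $T_2$ and $T_3$, including those of their stems, satisfy $|x|\le g+\lambda_2$ and $y\le|x|+\beta$. If such a point were in the body of $T_1$, it would also satisfy $|x|\le a_1$. Then $y\le\min\{a_1,g+\lambda_2\}+\beta\le t_1$, contradicting~\eqref{eq:one}.
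\end{proof}

\paragraph{Analysis.}
To describe the bounding box of a fan, we define
\begin{align*}
S&=\sum_{j\ge1}\lambda_j, & X&=S-\lambda_1-g=\lambda_2+\lambda_3+\lambda_5+\sum_{j\ge7}\lambda_j,\\
\delta&=\max\{a_1-\lambda_2,0\}, & H&=t_1+\ell_1=\lambda_1-\delta+g+\beta,\\
\br&=b_4+b_6+b_8+\cdots, & \bl&=b_1+b_5+b_7+b_9+\cdots .
\end{align*}
No $b_j$ is used in more than one of $\beta,\br,\bl$. Hence
\begin{equation}\label{eq:budget}
H+X+\delta+\br+\bl=S+\beta+\br+\bl\le\sum_{j\ge1}(\lambda_j+b_j),
\end{equation}
and by \eqref{eq:reach} the right-hand side is the total size of the branches in the fan. We also need that
\begin{equation}\label{eq:X}
s\,(\lambda_{2s}+\lambda_{2s+2}/2)\le X\qquad\text{for every integer } s\ge2 .
\end{equation}
Indeed, at least $s$ summands of $X$ have index at most $2s$: there are two if $s=2$, and $2s-3$ if $s\ge3$. Exactly $2s-1$ summands have index at most $2s+2$. Thus $X\ge s\lambda_{2s}+(s-1)\lambda_{2s+2}$, and $s-1\ge s/2$.

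Now consider a second fan $T'_1,T'_2,\dots$, whose parameters we mark with primes. The two fans are \emph{interleaved} if
\[
\lambda_1\ge\lambda'_1\ge\lambda_2\ge\lambda'_2\ge\cdots .
\]
We will rotate the second fan by~$\pi$. The left part of each fan can then use the columns that the other fan needs for its right part.

\begin{lemma}\label{lem:box}
Consider two interleaved fans whose branches have total size~$M$, and rotate the second one by $\pi$ about the origin. There are integers $L,R\ge0$ such that the union of the fans lies in $[-L,R]\times[-H',H]$ and
\begin{align}
L+R+H+H'&\le M, \label{eq:perimeter}\\
2\max\{H,H'\}+\min\{H,H'\}&\le M+\lambda_1. \label{eq:flat}
\end{align}
\end{lemma}
\begin{proof}
We claim that the first fan lies in
\begin{equation}\label{eq:fanbox}
[-X'-\bl,\ X+\delta+\br]\times[0,H].
\end{equation}
This box contains the origin, so it suffices to check the bodies. We use \eqref{eq:one}--\eqref{eq:four}.

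\emph{Top side.} The body of $T_1$ satisfies $y\le H$. All other bodies satisfy $y\le g+\beta+\lambda_2$. This is at most $H$, since $\ell_1+\min\{a_1,\lambda_2\}\ge\min\{\lambda_1,\lambda_2\}=\lambda_2$.

\emph{Right side.} Only $T_1$ and the branches with even index matter. For $T_1$, we have $x\le a_1\le\lambda_2+\delta\le X+\delta$. For $T_2$, we have $x\le\lambda_2+\lambda_4+\lambda_6\le\lambda_2+\lambda_3+\lambda_5\le X$. For $T_{2s}$ with $s\ge2$, inequalities \eqref{eq:reach} and \eqref{eq:X} give
\[
x\le s(\lambda_{2s}+\lambda_{2s+2}/2)+b_{2s}\le X+\br .
\]

\emph{Left side.} Only the branches with odd index matter. Here we use $\lambda_{j+1}\le\lambda'_j$. For $T_1$, we have $-x\le b_1\le\bl$. For $T_3$, we have $-x\le\lambda_3+\lambda_4+\lambda_6\le\lambda'_2+\lambda'_3+\lambda'_5\le X'$. For $T_{2s+1}$ with $s\ge2$, we apply \eqref{eq:X} to the second fan and obtain
\[
-x\le s(\lambda_{2s+1}+\lambda_{2s+3}/2)+b_{2s+1}\le s(\lambda'_{2s}+\lambda'_{2s+2}/2)+b_{2s+1}\le X'+\bl .
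\]

This proves \eqref{eq:fanbox}. Since also $\lambda'_{j+1}\le\lambda_j$, the same argument applies with the fans exchanged. We may therefore take
\[
R=X+\delta+\br+\bl'\qquad\text{and}\qquad L=X'+\delta'+\br'+\bl .
\]
Adding \eqref{eq:budget} for the two fans yields \eqref{eq:perimeter}.

By \eqref{eq:reach}, we have $2\beta\le\lambda_2$, so
\[
2H\le2\lambda_1+\lambda_2+2\lambda_4+2\lambda_6\le\lambda_1+S .
\]
In particular, $H\le S$. In the same way, $2H'\le\lambda'_1+S'\le\lambda_1+S'$ and $H'\le S'$. Thus both $2H+H'$ and $2H'+H$ are at most $\lambda_1+S+S'\le\lambda_1+M$.
\end{proof}

\begin{lemma}\label{lem:compact}
Every branch has a compact drawing.
\end{lemma}
\begin{proof}
Consider the branch of a vertex $v$. We use induction on its size~$m$. If $m=1$, a unit edge is a compact $(1,0,0)$-drawing. Otherwise, take compact drawings of the branches of the children of~$v$. Sort them by nonincreasing reach and name them, in this order,
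\[
T_0,\ T_1,\ T'_1,\ T_2,\ T'_2,\ \dots
\]
Let $T_0$ have size $m_0$ and parameters $\ell_0,a_0,b_0,\lambda_0$. Let $M=m-1-m_0$ be the total size of the others.

Put $v$ at the origin and draw the two (possibly empty) fans as in Lemma~\ref{lem:box}. If $H<H'$, reflect their union in the $x$-axis. The union now lies in $[-L,R]\times[-H^-,H^+]$, where $H^+=\max\{H,H'\}$ and $H^-=\min\{H,H'\}$. Place $T_0$ with direction $(1,0)$, side vector $(0,1)$ and offset~$R$, and put the parent of $v$ at $(-L-1,0)$.

By Lemma~\ref{lem:planar}, the fans lie on opposite sides of the $x$-axis and meet it only in~$v$. The body of $T_0$ lies strictly to their right. So the drawing is crossing-free. At $v$, the edge to the parent is aligned with the stem of $T_0$, and the stem of each $T'_j$ is aligned with that of~$T_j$. At most one edge is left over, so the drawing is segment-optimal.

Translate the parent of $v$ to the origin, and set
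\[
a=\max\{a_0,H^+\},\qquad b=\max\{b_0,H^-\},\qquad \ell=m-a-b .
\]
The body lies in $[1,\,1+L+R+\ell_0]\times[-b,a]$. By \eqref{eq:perimeter},
\[
(1+L+R+\ell_0)+a+b\le1+(L+R+H+H')+(\ell_0+a_0+b_0)\le m ,
\]
so we have an $(\ell,a,b)$-drawing. Clearly $b\le a$. It remains to prove $a\le\ell$, that is, $2a+b\le m$. If $a=a_0$, then $2a+b\le(2a_0+b_0)+H^-\le m_0+M$. Otherwise $a=H^+$, and \eqref{eq:flat} gives
\[
2a+b\le2H^++H^-+b_0\le M+\lambda_0+b_0=M+m_0 . \qedhere
\]
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Every tree with $n$ vertices has a grid drawing with $\vartheta/2$ segments whose width $w$ and height $h$ satisfy $w+h\le n-1$. In particular, it has such a drawing of area at most $\lfloor(n-1)^2/4\rfloor$ on an $n\times\lceil n/2\rceil$ grid. The drawing can be found in $O(n)$ time.
\end{theorem}
\begin{proof}
A compact drawing of the whole tree lies in $[0,\ell]\times[-b,a]$ with $\ell+a+b=n-1$. This bounds $w+h$ and hence the area. After exchanging the axes if necessary, we have $h\le\lfloor(n-1)/2\rfloor=\lceil n/2\rceil-1$.

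For the running time, suppose first that the children of $v$ are already sorted by reach. Then the parameters of the branch of $v$ and the affine maps that place the child bodies can be computed in $O(\deg v)$ time.

To avoid sorting, observe that the branch constructed in Lemma~\ref{lem:compact} has reach $m-b\ge m-b_0-M=\lambda_0+1$, which exceeds the reach of all its child branches. We can thus use a bucket queue, as in Dial's shortest-path algorithm~\cite{dial}. The branches of size~$1$ start in bucket~$1$. We scan the buckets $1,\dots,n-1$ in order and append each branch that we find to a list at its anchor. When the list of a non-root vertex $v$ is complete, we process $v$ and insert its branch into the bucket given by its reach, which has not been scanned yet. All lists are sorted by construction, and the total time is $O(n)$.

Finally, we compose the affine maps top-down to obtain the coordinates. All numbers have $O(\log n)$ bits. Indeed, in the linear part of a composed map, some positive integer multiple of the first column is an edge vector of the final drawing, and the second column is, up to sign, a column of the parent's map.
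\end{proof}

\section{A matching lower bound}\label{sec:lower}

A nonvertical segment that consists of $p$ edges has width at least $p$, and a nonhorizontal one has height at least~$p$. A segment-optimal drawing of a path thus has $\max\{w,h\}\ge e$. This already shows that the bound on $w+h$ and the longer side of the grid in Theorem~\ref{thm:main} cannot be reduced. For the area and the shorter side, two segments are enough.

\begin{theorem}\label{thm:lower}
Let $n\ge5$. Let $c=1$ if $n\equiv3\pmod4$, and $c=0$ otherwise. There is a tree with $n$ vertices such that each of its grid drawings with $\vartheta/2$ segments satisfies
\[
wh\ge\lfloor(n-1)^2/4\rfloor-c\qquad\text{and}\qquad\min\{w,h\}\ge\lfloor(n-1)/2\rfloor-c .
\]
\end{theorem}
\begin{proof}
Let $k=\lfloor n/4\rfloor$. Join three paths with $k$ edges and one path with $e-3k\ge1$ edges at a common end vertex. In a segment-optimal drawing, the four paths are straight and form two aligned pairs. Whatever the pairing, we get two nonparallel segments with $2k$ and $e-2k$ edges. Since they are not parallel, we can name them such that the first is not vertical and the second is not horizontal. So one of $w,h$ is at least $2k$ and the other is at least $e-2k$. These two numbers are $\lfloor e/2\rfloor$ and $\lceil e/2\rceil$, in some order, if $c=0$. They are $e/2-1$ and $e/2+1$ if $c=1$.
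\end{proof}

\section{Ordered trees with the fewest segments on the grid}\label{sec:ordered}

In an \emph{ordered tree}, the counterclockwise order of the edges around every vertex is prescribed. All drawings in this section respect these orders. Placing a branch preserves them if $\det(d,u)>0$.

The bound of Theorem~\ref{thm:main} fails in this setting. Join six paths with $k,1,k,1,k,1$ edges, in this cyclic order, at a vertex~$v$. A segment-optimal drawing consists of three segments through~$v$. Every open halfplane with $v$ on its boundary contains two consecutive paths (apart from $v$), and hence a long one. It follows that $w,h\ge2k=2e/3-2$. We show that a polynomial grid nevertheless suffices.

\paragraph{Drawing a quadrant.}
The \emph{weight} of an $(\ell,a,b)$-drawing is $\ell+a+b$. We allow a \emph{dummy} branch of weight~$0$, which reserves a direction but is not drawn. Since we can no longer sort the branches, we choose their directions by recursive bisection. The directions come from the Stern--Brocot tree, which is also used for monotone drawings~\cite{angelini}, and we split at a weighted median, as for nearly optimal search trees~\cite{mehlhorn}.

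\begin{lemma}\label{lem:quadrant}
Consider a sequence of pairs of drawn branches with a common anchor. Let $P$ be the total weight of the branches and $p^*$ their largest weight ($0$ for the empty sequence). The branches can be placed without crossings and with $\det(d,u)=1$ such that the two members of each pair have opposite directions and the first members appear in counterclockwise order. Apart from the origin, the first members lie in $(0,r]^2$ and the second members in $[-r',0)^2$, where
\[
r,r'\le P\qquad\text{and}\qquad 2(r+r')\le5P-2p^* .
\]
\end{lemma}
\begin{proof}
We use induction on the number of pairs. For the empty sequence, take $r=r'=0$. Otherwise, choose a \emph{middle pair} such that the pairs before it and the pairs after it each have total weight at most $P/2$. Let $\rho$ be the larger of these two totals, and let $p$ and $p'$ be the weights of the members of the middle pair. Then $2\rho\le P$ and $\rho+p+p'\le P$.

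Draw the earlier pairs by induction and apply $(x,y)\mapsto(x+y,y)$. Draw the later pairs by induction and apply $(x,y)\mapsto(x,x+y)$. Both maps have determinant~$1$ and keep opposite directions opposite. In the open first quadrant, the earlier branches now lie strictly below the diagonal and the later ones strictly above it. All their points satisfy $\min\{x,y\}\le\rho$ and $\max\{x,y\}\le2\rho$.

Let the first member of the middle pair have an $(\ell,a,b)$-drawing. Place it with direction $(1,1)$, side vector $(0,1)$ and offset $\rho+b$. Its stem lies on the diagonal and, by \eqref{eq:body}, its body lies in $(\rho,\rho+p]^2$. So it creates no crossing. Place the second member in the same way, using its own parameters and the negated vectors. We can take
\[
r=\rho+\max\{\rho,p\}\le P\qquad\text{and}\qquad r'=\rho+\max\{\rho,p'\}\le P .
\]
If $2p^*\le P$, then $2(r+r')\le4P\le5P-2p^*$. Otherwise, the heaviest branch belongs to the middle pair; say $p=p^*$. Then $r'\le2(\rho+p')\le2(P-p^*)$, and so $2(r+r')\le6P-4p^*\le5P-2p^*$.
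\end{proof}

\begin{theorem}\label{thm:ordered}
Every ordered tree with $n$ vertices has an order-preserving grid drawing with $\vartheta/2$ segments and $w+h\le(n-1)^2$.
\end{theorem}
\begin{proof}
We show by induction that the branch of a vertex $v$ has a drawing of weight at most $m^2$, where $m$ is its size. By increasing $\ell$, we may then assume that the weight is exactly~$m^2$. The case $m=1$ is clear.

If $\deg(v)$ is odd, insert a dummy anywhere in the cyclic order at~$v$. Pair up the positions that are opposite in this order, and put $v$ at the origin. Reserve the $x$-axis for the pair that contains the edge to the parent, with the parent on the left. If there are further pairs, reserve the $y$-axis for one that contains a largest remaining branch, oriented as the cyclic order demands. The other pairs form two sequences, one for the first and third quadrants and one for the second and fourth. Draw both by Lemma~\ref{lem:quadrant}, and rotate the second drawing by $\pi/2$. The result meets the axes only in~$v$. Its width and height add up to at most the sum of the values $2(r+r')$ of the two sequences.

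Next, add the up to three child branches on the axes, one at a time. Each is rotated onto its half-axis, with the offset that makes its box begin one unit beyond the current bounding box. Its body meets no other half-axis, so no crossings arise, and the sum of width and height grows by at most its weight. Finally, put the parent of $v$ on the $x$-axis, one unit to the left of the bounding box. The drawing is order-preserving and segment-optimal.

Let $m_1\ge m_2\ge\cdots$ be the sizes of the child branches, with ties broken such that the first branch lies on an axis. The second one lies on an axis or is a heaviest branch of its sequence. By Lemma~\ref{lem:quadrant}, the weight of the drawing is therefore at most
\[
1+m_1^2+3m_2^2+5\sum_{j\ge3}m_j^2\le1+\sum_{j\ge1}(2j-1)m_j^2\le1+\Bigl(\sum_{j\ge1}m_j\Bigr)^2\le m^2 .\qedhere
\]
\end{proof}

\section{Trees with the fewest segments and slopes on the grid}\label{sec:slopes}

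We return to unordered trees. The shears of Section~\ref{sec:trees} may create many slopes, whereas Dujmovi\'c et al.~\cite{desw} need only $\lceil\Delta/2\rceil$. To obtain both of their optimal counts on a polynomial grid, we fix the slopes in advance and move every branch into a wedge of its own, in the spirit of Duncan et al.~\cite{duncan}.

\begin{theorem}\label{thm:slopes}
Every tree with $n$ vertices has a grid drawing with $\vartheta/2$ segments and $\lceil\Delta/2\rceil$ slopes such that $w\le(n-1)^3$ and $h\le2(n-1)^3$.
\end{theorem}
\begin{proof}
Let $D=\{0,1,\dots,\lceil\Delta/2\rceil-1\}$. We claim that, for every $s\in D$, every branch of size $m$ has a segment-optimal drawing with slopes in $D$ such that the anchor is at the origin, the stem has direction $(1,s)$, and the body satisfies
\[
1\le x\le m^3\qquad\text{and}\qquad|y-sx|\le(s+1)m^3 .
\]
The theorem follows by taking $s=0$ and $m=n-1$.

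The claim is clear for $m=1$. Otherwise, consider the branch of a vertex $v$, and let the child branches $T_0,\dots,T_k$ have sizes $m_0\ge\dots\ge m_k$. Put $v$ at the origin. For $1\le i\le k$, let $j=\lceil i/2\rceil$ and let $s_j$ be the $j$-th smallest element of $D\setminus\{s\}$. It exists because $k\le\Delta-2$, and $s_j\le j$. Draw $T_i$ by induction with stem direction $(1,s_j)$, and translate its body by $2(j+1)m_i^3\cdot(1,s_j)$. If $i$ is even, rotate the result by~$\pi$ about~$v$. The body of $T_i$ now satisfies
\[
2|y-s_jx|\le2(j+1)m_i^3<|x|\le(2j+3)m_i^3 .
\]
Hence, apart from $v$, the branches $T_{2j-1}$ and $T_{2j}$ lie in opposite halves of the double wedge $|y/x-s_j|<1/2$. These double wedges are pairwise disjoint and avoid the line $y=sx$. Since $|s-s_j|\le(s+1)j$ and $2jm_i\le(i+1)m_i\le m$, the points of $T_i$ also satisfy
\[
|y-sx|\le|s-s_j|\,|x|+|y-s_jx|\le(s+1)(2j^2+4j+1)m_i^3\le(s+1)(2jm_i)^3\le(s+1)m^3 .
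\]

Draw $T_0$ by induction with stem direction $(1,s)$, and translate its body by $R\cdot(1,s)$, where $R\ge0$ is the largest $x$-coordinate used so far. Put the parent of $v$ on the line $y=sx$, one column to the left of all other vertices, and translate the drawing such that the parent is at the origin. Neither translation changes $y-sx$. The drawing is crossing-free and segment-optimal. Since $2j+3\le i+4$, its width is at most
\[
1+m_0^3+\sum_{i=1}^k(i+4)m_i^3\le1+\sum_{i=0}^k\bigl((i+1)^3-i^3\bigr)m_i^3\le1+\Bigl(\sum_{i=0}^km_i\Bigr)^3\le m^3 .
\]
For the second inequality, note that $(i+1)^3-i^3$ terms of the expanded cube have largest index $i$, and each of them is at least~$m_i^3$.
\end{proof}

\section{Conclusions}

Every tree can be drawn with the minimum number of segments such that width and height together do not exceed the number of edges. For $n\ge5$ with $n\not\equiv3\pmod4$, the worst-case area of such drawings is exactly $\lfloor(n-1)^2/4\rfloor$, and $n\times\lceil n/2\rceil$ is the smallest grid that accommodates all trees with $n$ vertices. For $n\equiv3\pmod4$, our bounds leave a gap of one unit of area and one row. The grid remains polynomial if we prescribe the embedding or minimize the number of slopes as well.

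\paragraph{Open problems.}
For ordered trees, the worst-case value of $w+h$ lies between $4n/3-O(1)$ and $(n-1)^2$. Is it linear? Does an $O(n)\times O(n)$ grid suffice for $\vartheta/2$ segments together with $\lceil\Delta/2\rceil$ slopes? Our arguments rely on lengthening a single edge without affecting the others, so they do not apply directly to graphs with cycles. Cactus graphs, whose minimum number of segments is known~\cite{goessmann}, would be a natural next step.

\end{document}
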